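\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of Radko's classification]{A short proof of Radko's
classification of topologically stable Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radko showed that a generic Poisson structure on a closed oriented surface is
determined by its oriented zero curves, their modular periods and a regularized
volume. We give a short proof. After the zero curves are reparametrized, the
inverses of two structures with the same invariants differ by a smooth exact
form, and any primitive of this form yields an isomorphism. No normal form and
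no $b$-cohomology is needed. As an example, we compute the isomorphism for a
family of structures on the sphere.
\end{abstract}

\maketitle

\section{Introduction}

The global classification of Poisson structures on surfaces begins with
J.~Moser's theorem \cite{Moser} that total area is the only invariant of an area
form on a closed connected oriented surface $\Sigma$. O.~Radko \cite{Radko}
extended it to the \emph{topologically stable} structures, those which vanish
linearly along a union $Z$ of disjoint closed curves. Her invariants are
\begin{itemize}
\item the oriented curves $Z\subset\Sigma$, up to diffeomorphism;
\item the period of the modular vector field along each curve;
\item the regularized Liouville volume.
\end{itemize}

Two kinds of proof are in use. Radko puts both structures into a normal form
near $Z$ and then applies Moser's argument, with compact supports, on
$\Sigma\setminus Z$. Since this set is disconnected, the volumes have to be
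balanced on each component separately. D.~Mart\'{\i}nez Torres \cite{MT}, who
extended the theorem to all dimensions, does this by rescaling collars along a
spanning tree of the adjacency graph of the components.

The second and shorter proof is due to V.~Guillemin, E.~Miranda and A.~R.~Pires
\cite{GMP}; see also G.~Scott \cite{Scott}, and I.~M\u{a}rcu\c{t} and
B.~Osorno Torres \cite{MO}. There one constructs the $b$-tangent bundle and its
complex of forms with poles along $Z$, and computes the cohomology of this
complex by the Mazzeo--Melrose theorem. One then identifies the class of the
inverse of the Poisson structure with Radko's numerical invariants, and applies
a version of Moser's theorem for $b$-forms.

In this paper we show that the poles can be cancelled at the outset. Along $Z$
the modular vector field carries the same information as the first derivative
of the Poisson structure. If the periods agree, a reparametrization of the
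circles therefore makes two structures agree to first order along $Z$, and then
their inverses differ by a \emph{smooth} $2$-form. If the regularized volumes
agree, this form is exact on $\Sigma$. Any primitive, with no condition near
$Z$, produces a flow taking one structure to the other. The normal form and the
balancing of volumes in the first proof are thus unnecessary. So is the
cohomological part of the second, because we never look for a primitive of a
singular form. The only cohomological fact used is that a smooth $2$-form on
$\Sigma$ with zero integral is exact.

Each ingredient has a precedent. The reparametrization is the step with which
Mart\'{\i}nez Torres begins his proof of the normal form \cite{MT}. Adding a
smooth closed form to the inverse of a Poisson structure is a gauge
transformation in the sense of P.~\v{S}evera and A.~Weinstein \cite{SW}. The
closest earlier result is that of H.~Bursztyn and O.~Radko \cite[\S6]{BR}, who
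showed, in their study of Morita equivalence, that equal modular periods lead to
gauge equivalence. Lemma~\ref{lem:flow} is the two-dimensional case of Moser's
method for exact gauge transformations, as found in A.~Alekseev and
E.~Meinrenken \cite[\S3]{AM}; its path is the usual linear interpolation of the
inverses, used also in \cite{GMP}. Our contribution is the observation that
these steps alone prove the classification, a deduction we have not seen in the
literature. None of the results just cited is assumed below.

Section~\ref{sec:inv} defines the invariants and checks that they are well
defined. The theorem is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:sphere} contains an example.

\section{The structures and their three invariants}\label{sec:inv}

\subsection{Zero curves}

Let $\Sigma$ be a compact connected oriented surface without boundary. Fix a
positive area form $\omega_0$, and let $\pi_0$ be the dual bivector, so that
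$\pi_0=\partial_x\wedge\partial_y$ wherever $\omega_0=dx\wedge dy$. Divergences
are taken with respect to $\omega_0$, that is,
$(\dv v)\,\omega_0=d\iota_v\omega_0$. The Poisson structures on $\Sigma$ are the
bivectors $\pi=f\pi_0$ with $f\in C^\infty(\Sigma)$.

\begin{defn}
The structure $\pi=f\pi_0$ is \emph{topologically stable} if $df\neq0$ at every
point of $Z=Z(\pi)=f^{-1}(0)$. Then $Z$ consists of $n\geq0$ disjoint embedded
circles, and we write $\pi\in\mathscr G_n(\Sigma)$. Two structures are
\emph{globally equivalent} if an orientation-preserving diffeomorphism takes one
to the other.
\end{defn}

Around the zero curves we choose disjoint closed annuli, with positively
oriented coordinates $(\theta,z)\in\mathbb R/2\pi\mathbb Z\times[-1,1]$ in which
the curve is $\{z=0\}$. These coordinates need not be adapted to $\pi$ in any
other way. A smooth function $F$ vanishing on $\{z=0\}$ is $z$ times a smooth
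function, namely $\int_0^1(\partial_zF)(\theta,sz)\,ds$.

\subsection{Orientations and modular periods}

The \emph{modular vector field} $X$ of $\pi$ \cite{Weinstein} sends a function
$h$ to the divergence of its hamiltonian vector field $\pi(dh,\cdot)$. Where
$\omega_0=dx\wedge dy$, this gives $X=f_y\partial_x-f_x\partial_y$. Hence
\begin{equation}\label{eq:mod}
\iota_X\omega_0=df.
\end{equation}
In particular, $X$ is tangent to $Z$ and has no zeros there. Replacing
$\omega_0$ by $a\omega_0$ replaces $f$ by $af$, and $d(af)=a\,df$ at points of
$Z$. So $X|_Z$ depends only on $\pi$, and for any diffeomorphism $\psi$ the
corresponding field for $\psi_*\pi$ is $\psi_*(X|_Z)$.

\begin{defn}
Each zero curve $\gamma$ is oriented by $X$. The \emph{modular period}
$T_\gamma(\pi)>0$ is the time the flow of $X$ takes to go once around $\gamma$.
\end{defn}

By \eqref{eq:mod}, $\omega_0(X,Y)\geq0$ whenever $Yf\geq0$, so this is the
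orientation used in \cite{Radko}.

\subsection{The regularized volume}

On $\Sigma\setminus Z$ the inverse of $\pi$ is the form $\omega=\omega_0/f$. Let
$h$ be any smooth function with zero set $Z$ and with $dh\neq0$ along $Z$. The
\emph{regularized Liouville volume} is
\[
V(\pi)=\lim_{\varepsilon\to0}\int_{|h|>\varepsilon}\omega .
\]
For completeness we justify this definition, essentially as in \cite{Radko}.

\begin{lem}\label{lem:vol}
The limit exists and does not depend on $h$.
\end{lem}

\begin{proof}
On each annulus, $\omega=b(\theta,z)\,d\theta\wedge dz/z$ with $b$ smooth.
Subtracting the term $b(\theta,0)\,d\theta\wedge dz/z$ on each annulus leaves a
bounded form on $\Sigma$, which does not depend on $h$. Its integral over
$\{|h|>\varepsilon\}$ tends to its integral over $\Sigma$. It remains to see that
the subtracted terms contribute nothing in the limit.

On an annulus write $h=zu$, with $u$ smooth and nowhere zero. For small
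$\varepsilon$, the set $\{|h|\leq\varepsilon\}$ meets each segment
$\theta=\mathrm{const}$ in an interval $[-l,r]$, where
$l\,|u(\theta,-l)|=r\,|u(\theta,r)|=\varepsilon$. The contribution in question
is $\int_0^{2\pi}b(\theta,0)\log(l/r)\,d\theta$. It tends to $0$, since
$l/r=u(\theta,r)/u(\theta,-l)\to1$ uniformly in $\theta$.
\end{proof}

If $\psi$ is an orientation-preserving diffeomorphism, we may compute $V(\pi)$
with $h$ and $V(\psi_*\pi)$ with $h\circ\psi^{-1}$. Hence
$V(\psi_*\pi)=V(\pi)$.

\section{A proof of the classification theorem}\label{sec:proof}

\begin{thm}[Radko \cite{Radko}]\label{thm:main}
Let $n\geq0$. Two structures $\pi,\pi'\in\mathscr G_n(\Sigma)$ are globally
equivalent if and only if there is an orientation-preserving diffeomorphism
$\psi$ of $\Sigma$ such that
\begin{enumerate}
\item $\psi$ maps $Z(\pi)$ onto $Z(\pi')$, preserving the orientations of the
curves;
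\item $T_\gamma(\pi)=T_{\psi(\gamma)}(\pi')$ for every zero curve $\gamma$ of
$\pi$;
\item $V(\pi)=V(\pi')$.
\end{enumerate}
\end{thm}

The isomorphism will come from the following lemma, which makes no assumption on
the zeros of $f$.

\begin{lem}\label{lem:flow}
Let $f,k\in C^\infty(\Sigma)$. If $\int_\Sigma k\,\omega_0=0$ and $1+kf$ is
nowhere zero, then $f\pi_0$ and $\dfrac{f}{1+kf}\,\pi_0$ are globally
equivalent.
\end{lem}

\begin{proof}
Having zero integral, $k$ vanishes somewhere. As $\Sigma$ is connected, it
follows that $1+kf>0$, and so $1+tkf>0$ for $0\leq t\leq1$. The form $k\omega_0$
is exact, so $k=\dv W$ for a smooth vector field $W$ on $\Sigma$. Put
\[
f_t=\frac{f}{1+tkf},\qquad v_t=-f_tW .
\]
Since $L_v\pi_0=-(\dv v)\,\pi_0$ for every vector field $v$, and
$\dv v_t=-Wf_t-kf_t$, we have
\[
L_{v_t}(f_t\pi_0)=(v_tf_t-f_t\dv v_t)\,\pi_0=kf_t^2\,\pi_0
=-\frac{d}{dt}(f_t\pi_0).
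\]
The flow $\varphi_t$ of $v_t$ exists for $0\leq t\leq1$ by compactness, and the
last identity says that $\varphi_t^*(f_t\pi_0)$ is constant in $t$. Thus
$\varphi_1$ takes $f\pi_0$ to $f_1\pi_0$. It preserves the orientation, being
isotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:inv}, an orientation-preserving Poisson isomorphism $\psi$
satisfies (1)--(3). Conversely, assume (1)--(3). After replacing $\pi$ by
$\psi_*\pi$, the structures $\pi=f\pi_0$ and $\pi'=f'\pi_0$ have the same
oriented zero set $Z$, the same periods and the same regularized volume. Let $X$
and $X'$ be their modular vector fields.

\emph{Step 1: we may assume that $X=X'$ on $Z$.} On a zero curve $\gamma$ the
flows $\Phi_s$ of $X$ and $\Phi'_s$ of $X'$ have the same direction and period.
So, for a fixed $p\in\gamma$, the rule $\Phi_s(p)\mapsto\Phi'_s(p)$ defines an
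orientation-preserving diffeomorphism of $\gamma$ taking $X$ to $X'$. Lift it to
$G\colon\mathbb R\to\mathbb R$, with $dG/d\theta>0$ and
$G(\theta+2\pi)=G(\theta)+2\pi$. Choose a smooth function $\chi$ supported in
$(-1,1)$, with $0\leq\chi\leq1$ and $\chi(0)=1$. The map
\[
(\theta,z)\longmapsto\bigl((1-\chi(z))\,\theta+\chi(z)\,G(\theta),\ z\bigr)
\]
has degree one and positive derivative on each circle $z=\mathrm{const}$, so it
is an orientation-preserving diffeomorphism of the annulus. Do this for every
zero curve, extend by the identity, and replace $\pi$ by its image. This does
not change $V(\pi)$.

\emph{Step 2: the poles cancel.} By \eqref{eq:mod}, we now have $df=df'$ at
every point of $Z$. Thus on each annulus $f=za$ and $f'=za'$, where $a$ and $a'$
are smooth, nowhere zero, and equal on $\{z=0\}$. The function
\[
k=\frac1{f'}-\frac1f
\]
equals $(1/a'-1/a)/z$ on the annulus, and therefore extends smoothly to all of
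$\Sigma$. Computing both regularized volumes with the same $h$, we get
\[
\int_\Sigma k\,\omega_0=V(\pi')-V(\pi)=0 .
\]
Finally, $1+kf$ equals $f/f'$ off $Z$ and $1$ on $Z$. So it is nowhere zero, and
$f'=f/(1+kf)$. Lemma~\ref{lem:flow} completes the proof.
\end{proof}

\begin{rem}
The isomorphism is isotopic to $\psi$, as one sees by scaling $\chi$ to zero in
Step~1. Its restriction to $Z(\pi)$ can be any diffeomorphism that takes each
$\gamma$ to $\psi(\gamma)$ and $X$ to $X'$. Indeed, Step~1 extends any such map,
and the field $v_t$ of Lemma~\ref{lem:flow} vanishes on $Z$.
\end{rem}

\begin{rem}\label{rem:flux}
The integral of $k\omega_0$ over a single component of $\Sigma\setminus Z$ need
not vanish: it is the flux of $W$ through the boundary of that component. At
$p\in Z$ we have $d(v_tf)=-(Wf)\,df$, so $\varphi_1$ fixes $p$ but stretches the
normal direction by the factor $e^{-(Wf)(p)}$. In this way the flow performs by
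itself the rescalings of collars that are chosen one at a time in \cite{MT}.
\end{rem}

\section{Example: moving area across the equator of the sphere}
\label{sec:sphere}

On the unit sphere, with longitude $\theta$ and height $z$, take
$\omega_0=d\theta\wedge dz$ and
\[
\pi=z\,\pi_0,\qquad \pi'=\frac{z}{1+cz^2}\,\pi_0,\qquad c>-1 .
\]
Both modular vector fields equal $\partial_\theta$ on the equator, and $k=cz$.
The form $k\omega_0$ has zero integral over the sphere. For $c\neq0$ its
integral over each hemisphere is nonzero, so none of its primitives vanishes
near the equator.

In Lemma~\ref{lem:flow} we may take $W=\frac c2(z^2-1)\,\partial_z$, which is
smooth at the poles. The function $z\,e^{tc(z^2-1)/2}$ is constant along the
trajectories of $v_t$. Hence the isomorphism from $\pi'$ to $\pi$ is
\[
\varphi_1^{-1}(\theta,z)=\bigl(\theta,\ z\,e^{c(z^2-1)/2}\bigr).
\]
The map $\varphi_1$ fixes the equator and stretches its normal direction by
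$e^{c/2}$, in agreement with Remark~\ref{rem:flux}.

\end{document}
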